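\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tq}{\tilde q}
\newcommand{\tx}{\tilde x}
\newcommand{\tz}{\tilde z}
\newcommand{\ts}{\tilde s}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\allowdisplaybreaks

\begin{document}

\title{Radial Limits of $g_3$ on the Whole Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhoades asked for the radial limits of the specializations of the universal mock theta function $g_3$, and for the modular forms that have to be subtracted. Jang and L\"obrich gave explicit answers in three cases and left two cases open. We treat every specialization at every root of unity. All the limits, and the complete asymptotic expansions, are read off from one rational function, and the form to be subtracted is a single theta quotient multiplied by $1$, $\frac12$, or $0$. At every other point of the unit circle, we show that no modular form of weight $\frac12$ makes the difference bounded. We also prove the conjecture of Jang and L\"obrich, after correcting one exponent.
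\end{abstract}

\maketitle

\section{Introduction}

Ramanujan described his mock theta functions by their behavior near the unit circle. Such a function has exponential singularities at infinitely many roots of unity. At each root of unity, it becomes radially bounded once a suitable modular form is subtracted, but no one form serves for all roots of unity. Griffin, Ono, and Rolen \cite{gor} showed that Ramanujan's examples have these properties. Many of the examples are, up to modular forms and elementary terms, specializations of the universal mock theta function
\begin{equation*}
g_3(x,q):=\sum_{n\geq1}\frac{q^{n(n-1)}}{(x,q/x;q)_n}
\end{equation*}
(the notation is recalled in Section 3). With $e(z):=e^{2\pi iz}$ and $\zeta_k^h:=e(h/k)$, the problem of making Ramanujan's description explicit takes the following form.

\begin{quest}[Rhoades \cite{rh}; see \cite{jl}, Question 1.2]\label{rq}
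Given $a,b,A,B$, find a finite set of modular forms $M_{k,h}$ such that the radial limit
\begin{equation*}
\lim_{q\to\zeta_k^h}\left(g_3(\zeta_b^aq^A,q^B)-M_{k,h}(q)\right)
\end{equation*}
exists for every $h/k\in\Q$, and compute these limits.
\end{quest}

By work of Choi, Lim, and Rhoades \cite{clr}, the limits do not depend on the forms chosen, and they give rise to a quantum modular form. Folsom, Ono, and Rhoades \cite{for} found them for $A=0$, $B=1$, and $b\mid k$. Bilateral series were then used to compute radial limits by Zudilin \cite{zud}, Mortenson \cite{mor}, and Bajpai, Kimport, Liang, Ma, and Ricci \cite{bklmr}. Bringmann and Rolen \cite{br} answered the same question for the function $g_2$. They pointed out that an answer for $g_3$ can in principle be derived from theirs, because $g_3$ can be written in terms of $g_2$, but did not work it out.

The closest earlier work is that of Jang and L\"obrich \cite{jl}, who treated $g_3$ directly. They obtained three formulas for three ranges of the parameters. Two ranges remained. In the first, the series diverges and the order of $\zeta_k^{hB}$ is divisible by $3$; here they were led to a conjectural identity. The second lies on the border between convergence and divergence.\\

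In this paper we answer Question \ref{rq} for all parameters with one formula, which also gives the full asymptotic expansion. The borderline case turns out to differ from the others: $g_3$ grows like $(1-|q|)^{-1/2}$, exactly half of the usual theta quotient has to be subtracted, and the limit involves a derivative. We also give theta quotients that work without any distinction between convergence and divergence. Finally, we show that the roots of unity are the only points of the circle at which such limits can exist, and we settle the conjecture of \cite{jl}.

Instead of bilateral series, we use an exact formula for $g_3$ near a root of unity (Proposition \ref{exact}). Transformation laws involving Mordell integrals go back to Watson \cite{wat}; see also \cite{bri,gm,zwe}. The idea of proving them by comparing difference equations in the elliptic variable is taken from Zwegers \cite{zwe} (see also \cite{gw}). What makes our version suitable for Question \ref{rq} is that the kernel of the Mordell integral is the rational function whose values are the radial limits.\\

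Section 2 contains the statements. In Section 3 we collect the formulas we need and prove the exact formula, and in Section 4 we deduce the theorems.

\section{Statement of Results}

\begin{rem}\label{modu}
We write $q=e(\tau)$, $x=e(z)$, $q^r=e(r\tau)$, and $x^r=e(rz)$. By a \emph{modular form} we mean a function $q^\gamma f(\tau)$, where $\gamma\in\Q$ and $f$ is a weakly holomorphic modular form of weight $1/2$ on a congruence subgroup, with a unitary multiplier system.
\end{rem}

Fix $(\alpha,\beta)\in\R^2\setminus\Z^2$. In this section $z=\alpha\tau+\beta$ and
\begin{equation*}
F(\tau):=g_3(x,q)=g_3\left(e(\beta)q^\alpha,q\right).
\end{equation*}
The function in Question \ref{rq} is $F(B\tau)$ with $(\alpha,\beta)=(A/B,a/b)$. If $\alpha$ and $\beta$ are rational, then $N$ denotes their least common denominator.

Let $h/k$ be a reduced fraction with $k\geq1$, and let $\tau=\frac hk+\frac{it}{2\pi}$. As $t\to0^+$, the numbers $q$ and $x$ tend to
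\begin{equation*}
\zeta:=e(h/k)\qquad\text{and}\qquad\xi:=e(\alpha h/k+\beta).
\end{equation*}
Let $\theta\in[0,\frac12]$ be the distance from $\alpha h+\beta k$ to the nearest integer, and set
\begin{equation*}
\varepsilon:=\begin{cases}1&\text{if }\theta<\frac16,\\ \frac12&\text{if }\theta=\frac16,\\ 0&\text{if }\theta>\frac16.\end{cases}
\end{equation*}
The limits will be expressed through
\begin{equation*}
P_\zeta(y):=\sum_{n=0}^{k-1}(y,\zeta/y;\zeta)_n\,\zeta^n,\qquad G_\zeta(y):=\frac{P_\zeta(y)}{1-y^k-y^{-k}},
\end{equation*}
and the Laurent expansion at $v=0$ of
\begin{equation*}
\Phi(v):=e^{(\frac32-3\alpha)v}G_\zeta(\xi e^v)=\sum_{n\geq-1}c_nv^n.
\end{equation*}
We also put $\delta(u):=\frac32u(1-u)-\frac1{24}$.

The forms to be subtracted depend on a choice of $s\in\{-1,q^{1/2},-q^{1/2}\}$. Define
\begin{equation*}
\psi_{-1}(z):=\frac{j(-x,q)}{x^{1/2}j(-1,q)},\qquad \psi_{\pm q^{1/2}}(z):=\frac{j(\pm q^{1/2}x,q)}{j(\pm q^{1/2},q)},\qquad T_s(x,q):=\frac{(q)_\infty^2}{x\,j(x,q)\,\psi_s(z)^2}.
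\end{equation*}
We call $s$ \emph{admissible} at $h/k$ if $s^k\to-1$. For the three values of $s$, this means that $k$, $h$, or $h+k$ is odd, respectively. Thus exactly two values are admissible at each $h/k$.

\begin{thm}\label{main}
Let $(\alpha,\beta)\in\R^2\setminus\Z^2$ and $h/k\in\Q$ be arbitrary, and let $s$ be admissible at $h/k$. As $t\to0^+$, we have the asymptotic expansion
\begin{equation}\label{expansion}
F(\tau)-\varepsilon\,T_s(x,q)\sim e^{\delta(\alpha)t}\sum_{n\geq0}\frac{(2n)!}{n!}\,c_{2n}\left(\frac t6\right)^n,
\end{equation}
where the term $\varepsilon T_s$ is omitted if $\varepsilon=0$. In particular,
\begin{equation}\label{limit}
\lim_{t\to0^+}\left(F-\varepsilon T_s\right)=
\begin{cases}
\dfrac{P_\zeta(\xi)}{1-\xi^k-\xi^{-k}}&\text{if }\theta\neq\frac16,\\[3ex]
-\dfrac{P_\zeta(\xi)}6-\dfrac{\xi P_\zeta'(\xi)+(\frac32-3\alpha)P_\zeta(\xi)}{k(\xi^k-\xi^{-k})}&\text{if }\theta=\frac16.
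\end{cases}
\end{equation}
The function $F$ itself stays bounded if and only if $\theta>\frac16$. For $\theta\leq\frac16$ we have
\begin{equation}\label{growth}
|F(\tau)|\asymp t^{-1/2}\exp\left(\frac{\pi^2(1-6\theta)^2}{6k^2t}\right).
\end{equation}
\end{thm}

For rational $\alpha$ and $\beta$, the products $T_s$ that occur are modular forms (\cite{jl}, Lemma 3.1). So Theorem \ref{main} answers Question \ref{rq} completely.

\begin{rem}
Our $k$ is called $k'$ in \cite{jl}. Theorems 2.2, 2.5, and 2.6 of that paper concern the cases $\theta=0$, $\theta>\frac16$, and $0<\theta<\frac16$ with $3\nmid k$, respectively. The products $T_{\pm q^{1/2}}$ were introduced there for the case $\theta=0$. The rational function $G_\zeta$ appears in work of Schneider (\cite{sch}, Section 3) as a finite formula for $g_3(y,\zeta)$ when $y$ is not a root of unity. For $|y|=1$, Theorem \ref{main} shows that it is the radial limit of $g_3$ itself precisely when $\re(y^k)<\frac12$.
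\end{rem}

\begin{rem}\label{corr}
Two statements in \cite{jl} have to be amended. In Theorem 2.2 there, the square root must be an admissible one. For instance, if $(\alpha,\beta)=(\frac15,0)$ and $h/k=0$, then $F$ is unbounded and $F/T_{q^{1/2}}\to\cos^2(\pi/5)$; see Section \ref{roots}. Secondly, Section 4.4 there asserts that $F$ has a finite limit in certain cases with $\theta=\frac16$. By \eqref{growth}, a modular form has to be subtracted in these cases too.
\end{rem}

Next we remove the factor $\varepsilon$, so that the choice of the form depends only on the parities of $h$ and $k$. Let $\alpha,\beta\in\Q$, and suppose that $sx^3\notin q^\Z$. This condition does not depend on $\tau$, and it excludes at most one value of $s$. Put
\begin{equation*}
\Theta_s(x,q):=\frac{(q)_\infty^2\,\psi_s(z)^7}{x\,j(x,q)\,\psi_s(3z)}.
\end{equation*}
The case $\theta=\frac16$ can only occur if $6\mid N$. To deal with it, we use powers of Siegel functions (cf.~\cite{kl}). For $y=e(u_2)q^{u_1}$ with $(u_1,u_2)\in\frac1N\Z^2\setminus\Z^2$, let
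\begin{equation*}
S(y):=\left(q^{\frac12(u_1^2-u_1+\frac16)}\frac{j(y,q)}{(q)_\infty}\right)^{12N^2}.
\end{equation*}
Then we define
\begin{equation*}
M_s:=\begin{cases}\Theta_s&\text{if }6\nmid N,\\[1ex] \Theta_s+\left(\frac12T_s-\Theta_s\right)\dfrac{S(x^2)}{S(x)S(s)}&\text{if }6\mid N.\end{cases}
\end{equation*}

\begin{thm}\label{product}
Let $(\alpha,\beta)\in\Q^2\setminus\Z^2$ and $sx^3\notin q^\Z$. Then $M_s$ is a modular form. At every $h/k$ at which $s$ is admissible, \eqref{expansion} and \eqref{limit} hold with $M_s$ in place of $\varepsilon T_s$.
\end{thm}

Any two values of $s$ cover all $h/k$. For example, if $N\neq2$ and $6\nmid N$, then all singularities of $g_3(x,q)$ are cut out by the two products
\begin{equation*}
\frac{(q)_\infty^2\,j(sx,q)^7}{x\,j(x,q)\,j(s,q)^6\,j(sx^3,q)},\qquad s=\pm q^{1/2}.
\end{equation*}

At the remaining points of the unit circle, no subtraction is possible.

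\begin{thm}\label{irr}
Let $(\alpha,\beta)\in\Q^2\setminus\Z^2$ and $\lambda\in\R\setminus\Q$. For every modular form $M$, including $M=0$, we have
\begin{equation*}
\limsup_{y\to0^+}\;y^{1/4}\left|F(\lambda+iy)-M(\lambda+iy)\right|>0.
\end{equation*}
The exponent $\frac14$ is best possible: if $\lambda$ has bounded partial quotients, then $F(\lambda+iy)\ll y^{-1/4}\log(1/y)$ as $y\to0^+$.
\end{thm}

Our last result is a shorter formula for the limits when the order of the root of unity is divisible by $3$.

\begin{thm}\label{conj}
If $\zeta$ is a root of unity of order $3k$, then, as rational functions of $y$,
\begin{equation}\label{short}
G_\zeta(y)=\frac1{1-y^{3k}+y^{6k}}\sum_{n=1}^k(-1)^ny^{3n-2}\zeta^{-\frac{n(3n+1)}2}\left(\zeta^n(1+y^{3k}\zeta^k)+y(1+y^{3k}\zeta^{2k})\right).
\end{equation}
If $y^{3k}=1$, then both sides are equal to
\begin{equation}\label{unimodal}
-y^{-1}+y^{-2}\sum_{n=1}^{3k}(\zeta/y;\zeta)_{n-1}(y;\zeta)_n\,\zeta^n.
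\end{equation}
\end{thm}

\begin{rem}
The second assertion is Conjecture 2.8 of \cite{jl}, except that the factor $\zeta^n$ in \eqref{short} is printed there as $\zeta$. The change is necessary: for $k=2$ and $y=1$, the two versions differ by $(\zeta-1)(1+\zeta^2)\neq0$.
\end{rem}

\begin{exmp}
The function $g_3(q,q^7)$ underlies one of Ramanujan's seventh order mock theta functions (see \cite{gm}). Letting $q\to\xi=\zeta_{21}$ corresponds to $(\alpha,\beta)=(\frac17,0)$, $h/k=\frac13$, and $\theta=\frac17$, which is not covered by \cite{jl}. Taking $s=-1$, we get
\begin{equation*}
\lim_{q\to\xi}\left(g_3(q,q^7)-\frac{(q^7;q^7)_\infty^2\,j(-1,q^7)^2}{j(q,q^7)\,j(-q,q^7)^2}\right)=-\frac{\xi^4+\xi^5+\xi^9+\xi^{15}}{1-\xi^3+\xi^6}.
\end{equation*}
The simplest borderline case is $(\alpha,\beta)=(\frac16,0)$ and $h/k=1$. It reads
\begin{equation*}
\lim_{q\to\zeta_6}\left(g_3(q,q^6)-\frac{(q^6;q^6)_\infty^2\,j(-1,q^6)^2}{2\,j(q,q^6)\,j(-q,q^6)^2}\right)=-\frac16+\frac i{\sqrt3}.
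\end{equation*}
\end{exmp}

\section{Definitions and Useful Formulas}

We use the standard symbols $(a)_n=(a;q)_n:=\prod_{r=0}^{n-1}(1-aq^r)$ and $(a,b;q)_n:=(a;q)_n(b;q)_n$, and we set $j(x,q):=(x)_\infty(q/x)_\infty(q)_\infty$. For the moment, $z$ is a free complex variable.

As a function of $x\in\C^*$, $g_3(x,q)$ is holomorphic apart from simple poles at $q^\Z$. It satisfies
\begin{equation}\label{feq}
g_3(x^{-1},q)=g_3(qx,q)=-x^3g_3(x,q)-x^2-x
\end{equation}
(see \cite{gm}, (4.7) and (6.2), or \cite{jl}, Sections 3 and 4.4). Cauchy's identity $\sum_{n\geq0}q^{n(n+1)}/((q)_n(q)_{n+1})=1/(q)_\infty$ shows that
\begin{equation}\label{res}
\lim_{x\to1}(1-x)g_3(x,q)=\frac1{(q)_\infty}.
\end{equation}
The function $G_\zeta$ solves \eqref{feq} at $q=\zeta$.

\begin{lem}\label{G}
Let $\zeta$ have order $k$. Then $G_\zeta$ vanishes at $0$ and $\infty$, its poles are at most simple and satisfy $x^k=e(\pm\frac16)$, and
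\begin{equation}\label{Gfeq}
G_\zeta(x^{-1})=G_\zeta(\zeta x)=-x^3G_\zeta(x)-x^2-x.
\end{equation}
\end{lem}

\begin{proof}
Only the last equality is not clear from the definition. Let $R_n:=(x,1/x;\zeta)_n$. Then $(1-x)(\zeta x,1/x;\zeta)_n=(1-\zeta^nx)R_n$ and $(1-x)(x,\zeta/x;\zeta)_n=(\zeta^n-x)R_n$. Hence
\begin{align*}
\zeta^n(\zeta x,1/x;\zeta)_n+x^3\zeta^n(x,\zeta/x;\zeta)_n&=(1+x)\zeta^n(1+x^2-\zeta^nx)R_n\\
&=(x+x^2)(R_n-R_{n+1}).
\end{align*}
Now sum over $0\leq n<k$ and use $R_k=(1-x^k)(1-x^{-k})$.
\end{proof}

From now on $\tau=\frac hk+\frac{it}{2\pi}$ with $t>0$. Choose integers $h^*,k^*$ with $hh^*+kk^*=1$ and $0\leq h^*<k$, and put
\begin{equation*}
\omega:=h-k\tau=-\frac{ikt}{2\pi},\qquad\ttau:=\frac{h^*\tau+k^*}\omega=-\frac{h^*}k+\frac{2\pi i}{k^2t},\qquad\tz:=\frac z\omega.
\end{equation*}
Thus $\ttau$ is the image of $\tau$ under an element of $\mathrm{SL}_2(\Z)$. We write $\tq:=e(\ttau)$, $p:=|\tq|=e^{-4\pi^2/(k^2t)}$, and $\tx:=e(\tz)=e^{-4\pi^2z/(kt)}$. Note that
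\begin{equation}\label{coords}
z=\alpha\tau+\beta\quad\Longrightarrow\quad\tz=(\alpha h+\beta k)\ttau+(\beta h^*-\alpha k^*).
\end{equation}

The function $\sigma(z;\tau):=x^{-1/2}j(x,q)/(q)_\infty^3$ is a constant multiple of $\vartheta_1(z)/\vartheta_1'(0)$, where $\vartheta_1$ is the odd Jacobi theta function. The $\psi_s$ are the three even Jacobi theta functions, divided by their values at $0$. The classical transformation laws (\cite{rad}, Chapters 9 and 10) state that, for $\eta(\tau)=q^{1/24}(q)_\infty$, the quotient $\eta(\ttau)/(\omega^{1/2}\eta(\tau))$ is a constant $24$th root of unity, and that
\begin{equation}\label{theta}
\sigma(\tz;\ttau)=\omega^{-1}e^{2\pi^2z^2/t}\sigma(z;\tau),\qquad\psi_{\ts}(\tz;\ttau)=e^{2\pi^2z^2/t}\psi_s(z;\tau).
\end{equation}
Here $\ts\in\{-1,\pm\tq^{1/2}\}$ is determined by the requirement that both sides have the same zeros. By \eqref{coords}, we have $\ts=\pm\tq^{1/2}$ if $s$ is admissible, and $\ts=-1$ otherwise. It follows from \eqref{theta} that
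\begin{equation}\label{Ttrans}
T_s(x,q)=\kappa\,T_{\ts}(\tx,\tq),\quad\Theta_s(x,q)=\kappa\,\Theta_{\ts}(\tx,\tq),\quad\text{where }\ \kappa:=\frac{(\tq;\tq)_\infty}{\omega\,(q)_\infty}\,e^{6\pi^2z^2/t}\,\frac{\tx^{3/2}}{x^{3/2}}.
\end{equation}
Since $j(qx,q)=j(x^{-1},q)=-x^{-1}j(x,q)$, both $T_s$ and $\Theta_s$ are solutions of
\begin{equation}\label{hom}
D(x^{-1})=D(qx)=-x^3D(x).
\end{equation}

We now introduce the Mordell integral
\begin{equation*}
I(x):=\int_\R K(v)\,G_\zeta(xe^v)\,dv,\qquad K(v):=\sqrt{\frac3{2\pi t}}\exp\left(-\frac{3v^2}{2t}+\frac{3v}2-\frac t{24}\right).
\end{equation*}
If a pole lies on the path, we take the principal value. Let $\mathcal E:=\pm\frac16+\Z$. For real $\nu\notin\mathcal E$, the function
\begin{equation*}
I_\nu(z):=\int_{\R+2\pi i\nu/k}K(v-2\pi iz)\,G_\zeta(e^v)\,dv
\end{equation*}
is entire in $z$ and locally constant in $\nu$. If $\nu=k\re z$, then $I(x)=I_\nu(z)$. For $\nu\in\mathcal E$, this holds with $I_\nu$ replaced by the mean of the one-sided values $I_{\nu-}$ and $I_{\nu+}$.

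\begin{lem}\label{I}
We have $I_{\nu+k}(z+1)=I_\nu(z)$ and $I_{\nu+h}(z+\tau)=-x^3I_\nu(z)-x^2-x$. Moreover, $g_3(x,q)-I(x)$ satisfies \eqref{hom}.
\end{lem}

\begin{proof}
For the first identity, shift $v$ by $2\pi i$. For the second, shift $v$ by $2\pi ih/k$ and use $K(v+t)=e^{-3v}K(v)$ and \eqref{Gfeq}. This gives
\begin{equation*}
I_{\nu+h}(z+\tau)=-x^3\int_{\R+2\pi i\nu/k}K(v-2\pi iz)\left(G_\zeta(e^v)+e^{-v}+e^{-2v}\right)dv,
\end{equation*}
and we conclude by $\int_\R K(v)e^{-v}dv=\int_\R K(v)e^{-2v}dv=1$. Finally, $K(t-v)=K(v)$ and $G_\zeta(\zeta/x)=G_\zeta(x)$ give $I(q/x)=I(x)$. So $I$ satisfies the same equations \eqref{feq} as $g_3$.
\end{proof}

For $\mu\in\mathcal E$, let $r_\mu$ be the residue of $G_\zeta(e^v)$ at $v=2\pi i\mu/k$. By the residue theorem,
\begin{equation}\label{jump}
J_\mu:=\frac{I_{\mu+}(z)-I_{\mu-}(z)}\kappa=-\frac{2\pi i\,r_\mu}\kappa\,K\left(2\pi i\left(\frac\mu k-z\right)\right).
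\end{equation}
Inserting the definitions of $K$ and $\kappa$, we find that $J_\mu=C_\mu\tx^{3\mu-3/2}$, where $C_\mu$ does not depend on $z$.

\begin{prop}\label{exact}
Suppose that $x\notin q^\Z$ and $\theta:=k\re z\in[0,\frac12]$, and define $\varepsilon$ as in Section 2. Then
\begin{equation}\label{exacteq}
g_3(x,q)=I(x)+\kappa\left(g_3(\tx,\tq)+\frac\varepsilon{\tx}\right).
\end{equation}
Moreover, for all $z$ we have
\begin{equation}\label{J}
J_{-1/6}=\tx^{-2},\qquad J_{1/6}=\tx^{-1},\qquad J_{5/6}=-\tx/\tq,\qquad J_{7/6}=-\tx^2/\tq^2.
\end{equation}
\end{prop}

\begin{proof}
Fix $t$ and any $s$, and let $z$ vary in $\C$. By \eqref{feq}, \eqref{hom}, and Lemma \ref{I}, the quotient $(g_3(x,q)-I_\nu(z))/T_s(x,q)$ is invariant under $(z,\nu)\mapsto(z+1,\nu+k)$ and $(z,\nu)\mapsto(z+\tau,\nu+h)$. It is therefore invariant under $(z,\nu)\mapsto(z+\omega,\nu)$ and $(z,\nu)\mapsto(z+\omega\ttau,\nu+1)$. Multiplying it by $T_{\ts}(\tx,\tq)$, we see that
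\begin{equation*}
H_\nu:=\frac{g_3(x,q)-I_\nu(z)}\kappa
\end{equation*}
is a meromorphic function of $\tx\in\C^*$, and that
\begin{equation}\label{H}
H_{\nu+1}(\tq\tx)=-\tx^3H_\nu(\tx).
\end{equation}
Its poles are simple and lie at $\tq^\Z$. Since $(1-\tx)/(1-x)\to1/\omega$ as $z\to0$, equation \eqref{res} gives $(1-\tx)H_\nu\to1/(\tq;\tq)_\infty$. Hence
\begin{equation*}
\Delta(\tx):=H_{1/2}(\tx)-g_3(\tx,\tq)
\end{equation*}
is regular at $\tx=1$.

By \eqref{jump}, we have $H_0=H_{1/2}+C_{1/6}\tx^{-1}$ and $H_{-1/2}=H_0+C_{-1/6}\tx^{-2}$. So \eqref{H} with $\nu=-\frac12$ and \eqref{feq} yield
\begin{equation*}
\Delta(\tq\tx)+\tx^3\Delta(\tx)=(1-C_{1/6})\tx^2+(1-C_{-1/6})\tx.
\end{equation*}
Thus $\Delta$ is holomorphic on all of $\C^*$. Its Laurent coefficients $d_n$ satisfy $\tq^nd_n+d_{n-3}=0$ for $n\neq1,2$. If $d_n\neq0$ for some $n\geq0$, then $|d_{n+3r}|$ grows faster than any exponential as $r\to\infty$. If $d_n\neq0$ for some $n\leq0$, the same is true of $|d_{n-3r}|$. Either would contradict the convergence of the Laurent series. Therefore $\Delta=0$ and $C_{\pm1/6}=1$.

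We have shown that $H_{1/2}=g_3(\tx,\tq)$ and $H_0=g_3(\tx,\tq)+\tx^{-1}$. These two identities and their mean are \eqref{exacteq}. The last two formulas in \eqref{J} follow from the first two, since \eqref{H} gives $J_{\mu+1}(\tq\tx)=-\tx^3J_\mu(\tx)$.
\end{proof}

We return to $z=\alpha\tau+\beta$, so that $x=\xi e^{-\alpha t}$. A direct computation gives
\begin{equation}\label{Kshift}
K(v+\alpha t)=e^{\delta(\alpha)t}\sqrt{\frac3{2\pi t}}\,e^{-\frac{3v^2}{2t}}e^{(\frac32-3\alpha)v}.
\end{equation}
With $\Phi^+(v):=\frac12(\Phi(v)+\Phi(-v))$, we obtain
\begin{equation}\label{gauss}
I(x)=e^{\delta(\alpha)t}\sqrt{\frac3{2\pi t}}\int_\R e^{-\frac{3v^2}{2t}}\,\Phi^+(v)\,dv.
\end{equation}
The only possible real pole of $\Phi$ is a simple one at $0$. So $\Phi^+$ is analytic on $\R$, and it grows at most exponentially.

Next, insert $z=\frac{\alpha h+\beta k}k+\frac{i\alpha t}{2\pi}$ and the transformation law of $\eta$ into the definition of $\kappa$. The result is
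\begin{equation}\label{kappa}
\kappa=\chi\sqrt{\frac{2\pi}{kt}}\;e^{\delta(\alpha)t}\,p^{\delta(\alpha h+\beta k)},
\end{equation}
where $|\chi|=1$ and $\chi$ does not depend on $t$.

\begin{rem}\label{reduce}
Let $D$ satisfy \eqref{hom}, and replace $(\alpha,\beta)$ by any element of $\pm(\alpha,\beta)+\Z^2$. Since $\delta(-\alpha)=\delta(\alpha+1)=\delta(\alpha)-3\alpha$, the function $e^{-\delta(\alpha)t}D(e(\alpha\tau+\beta))$ is only multiplied by a constant of modulus one. As $h$ and $k$ are coprime, we may therefore assume that $\alpha h+\beta k=\theta$ when we study $F-I$, $T_s$, and $\Theta_s$.
\end{rem}

\section{Case-by-Case Analysis}

\subsection{Roots of unity}\label{roots}

\begin{proof}[Proof of Theorem \ref{main}]
Watson's lemma, applied to \eqref{gauss}, shows that the right hand side of \eqref{expansion} is the asymptotic expansion of $I(x)$. For \eqref{expansion}, it thus suffices to prove that
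\begin{equation}\label{small}
F-I-\varepsilon T_s=O\left(t^{-1/2}p^{1/8}\right).
\end{equation}
By Remark \ref{reduce}, we may assume here that $\alpha h+\beta k=\theta$. By \eqref{coords}, $\tx$ then has modulus $p^\theta$ and constant argument. If $\theta=0$, then $\tx$ is a constant different from $1$, because $(\alpha,\beta)\notin\Z^2$. So in all cases $|1-\tx|\asymp1$ as $t\to0^+$. The defining series and products give
\begin{equation}\label{leading}
\begin{gathered}
g_3(\tx,\tq)=\frac1{1-\tx}+O(p^{1/2}),\qquad\frac{(\tq;\tq)_\infty^2}{\tx\,j(\tx,\tq)}=\frac{1+O(p^{1/2})}{\tx(1-\tx)},\\
\psi_{\ts}(\tz;\ttau)=(1-\ts/\tx)\left(1+O(p^{1/2})\right)=1+O(p^{1/2-\theta}).
\end{gathered}
\end{equation}
The last line uses that $s$ is admissible. For $\theta\leq\frac16$, it follows that
\begin{equation*}
T_{\ts}(\tx,\tq)=\frac1{\tx}+\frac1{1-\tx}+O(p^{1/6}).
\end{equation*}
Now we apply \eqref{Ttrans} and \eqref{exacteq}. If $\theta<\frac16$, the left hand side of \eqref{small} is $O(|\kappa|p^{1/6})$, and $\delta(\theta)\geq-\frac1{24}$. If $\theta\geq\frac16$, it is $O(|\kappa|)$, and $\delta(\theta)\geq\frac16$. In both cases \eqref{small} follows from \eqref{kappa}.

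Since $\delta(\theta)-\theta=-\frac32(\theta-\frac16)^2$, we also have
\begin{equation}\label{size}
|\kappa/\tx|\asymp t^{-1/2}p^{-\frac32(\theta-\frac16)^2}.
\end{equation}
For $\theta\leq\frac16$ this is the size of $T_s$, which proves \eqref{growth}.

It remains to compute $c_0$. If $\theta\neq\frac16$, then $\xi^k+\xi^{-k}\neq1$ and $c_0=G_\zeta(\xi)$. If $\theta=\frac16$, then $d:=\xi^k-\xi^{-k}$ satisfies $d^2=-3$, and
\begin{equation*}
1-\xi^ke^{kv}-\xi^{-k}e^{-kv}=-dkv\left(1+\frac{kv}{2d}+O(v^2)\right).
\end{equation*}
The reciprocal is $-\frac1{dkv}-\frac16+O(v)$. Multiplying it by $e^{(\frac32-3\alpha)v}P_\zeta(\xi e^v)$ gives \eqref{limit}.
\end{proof}

If $\theta=0$ and $s$ is not admissible, then $\ts=-1$ and $\psi_{\ts}(\tz;\ttau)\to\cos(\pi\tz)$, where $\tz$ is a real constant that is not an integer. Whenever $T_s$ is defined, we therefore get $F/T_s\to\cos^2(\pi\tz)\neq1$. This justifies the first part of Remark \ref{corr}.

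\subsection{One product for all values of $\theta$}

\begin{proof}[Proof of Theorem \ref{product}]
The relations $j(qy,q)=j(y^{-1},q)=-y^{-1}j(y,q)$ give $S(qy)=S(y^{-1})=S(y)$. For $u=u_1\tau+u_2$, we can write
\begin{equation*}
S(e(u))=\left(e(u_1u/2)\,\eta(\tau)^2\sigma(u;\tau)\right)^{12N^2}.
\end{equation*}
By \eqref{coords} and \eqref{theta}, this expression does not change when $(u,\tau,u_1)$ is replaced by $(u/\omega,\ttau,u_1h+u_2k)$. In particular, $S(e(u))$ is a modular function on $\Gamma(N)$ without zeros or poles in the upper half-plane. Similarly, $\Theta_s/T_s=\psi_s(z)^9/\psi_s(3z)$ is an elliptic function of $z$, and by \eqref{theta} its value at $z=\alpha\tau+\beta$ is a modular function on $\Gamma(2N)$. The assumption $sx^3\notin q^\Z$ implies $sx\notin q^\Z$, so no denominator vanishes. Hence $M_s$ is a modular form.

We have to show that $M_s-\varepsilon T_s$ is exponentially small in $1/t$. Again we may assume that $\alpha h+\beta k=\theta$. Put $\ell:=|\theta-\frac16|\leq\frac13$. We have
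\begin{equation*}
\psi_{\ts}(3\tz;\ttau)=(1-\ts\tx^{-3})(1-\tq\ts\tx^{-3})\left(1+O(p^{1/2})\right).
\end{equation*}
The two monomials have moduli $p^{1/2-3\theta}$ and $p^{3/2-3\theta}$ and constant arguments. Neither equals $1$, because $sx^3\notin q^\Z$. So $\psi_{\ts}(3\tz;\ttau)$ is $1+O(p^{3\ell})$ if $\theta<\frac16$, and it has modulus $\asymp p^{-3\ell}$ if $\theta\geq\frac16$. Together with \eqref{Ttrans}, \eqref{leading}, and \eqref{size}, this gives
\begin{equation}\label{Thetaest}
\Theta_s-\varepsilon T_s=O\left(t^{-1/2}p^{3\ell-\frac32\ell^2}\right).
\end{equation}
If $6\nmid N$, then $\ell>0$ and we are done.

Let $6\mid N$. Since $sx\notin q^\Z$, the factor $1-\ts/\tx$ in \eqref{leading} is bounded away from zero, even for $\theta=\frac12$. So both $T_s$ and $\Theta_s$ are $O(t^{-1/2}p^{-3\ell^2/2})$. The transformation property of $S$ gives
\begin{equation*}
W:=\frac{S(x^2)}{S(x)S(s)}=\tq^{\,18N^2\ell^2}\left(\frac{(\tq;\tq)_\infty\,j(\tx^2,\tq)}{j(\tx,\tq)\,j(\ts,\tq)}\right)^{12N^2},
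\end{equation*}
and the quotient in parentheses is bounded. If $\ell>0$, then $(\frac12T_s-\Theta_s)W$ is exponentially small, and we conclude by \eqref{Thetaest}. If $\ell=0$, then $W=1+O(p^{1/6})$, and
\begin{equation*}
M_s-\tfrac12T_s=\left(\Theta_s-\tfrac12T_s\right)(1-W)=O\left(t^{-1/2}p^{1/6}\right).\qedhere
\end{equation*}
\end{proof}

\subsection{Points that are not roots of unity}

We will rescale \eqref{exacteq} along rational approximations to $\lambda$. The next lemma ensures that the Mordell integral does not disappear in the limit. Put $\nu:=\alpha h+\beta k$ and $\mathcal M:=\mathcal E-\nu$. For real $m$, let $\rho_m$ be the residue of $\Phi$ at $2\pi im/k$. Thus $\rho_m=0$ for $m\notin\mathcal M$, and
\begin{equation}\label{rho}
\rho_m=e\left(\left(\tfrac32-3\alpha\right)\tfrac mk\right)r_{\nu+m}\qquad(m\in\mathcal M).
\end{equation}

\begin{lem}\label{residues}
We have $|r_\mu|=(3k)^{-1/2}$ for all $\mu\in\mathcal E$. If $(\alpha,\beta)\in\Q^2\setminus\Z^2$, then there is an $m\in\frac1{6N}\Z$ with $0<m<1$ and
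\begin{equation*}
|\rho_m-\rho_{-m}|\geq N^{-1}(3k)^{-1/2}.
\end{equation*}
\end{lem}

\begin{proof}
Evaluate \eqref{jump} at $\mu=\frac16$ and $z=\frac1{6k}$. By \eqref{J} and \eqref{kappa}, we get $2\pi|r_{1/6}|K(0)=\sqrt{2\pi/(kt)}\,e^{-t/24}$, so that $|r_{1/6}|=(3k)^{-1/2}$. We have $r_{\mu+k}=r_\mu$, and \eqref{Gfeq} gives $|r_{-\mu}|=|r_{\mu+h}|=|r_\mu|$. This proves the first claim.

If $2\nu\notin\Z$, then $\mathcal M\neq-\mathcal M$. Hence some $m\in(0,1)$ lies in exactly one of these two sets, and this $m$ has the required property.

Now let $2\nu\in\Z$. By \eqref{Gfeq}, translating $(\alpha,\beta)$ by an element of $\Z^2$ multiplies all $\rho_m$ by one constant of modulus one. So we may assume that $\nu\in\{0,\frac12\}$. By \eqref{jump} and \eqref{Kshift},
\begin{equation*}
\rho_{-m}/\rho_m=J_{\nu-m}/J_{\nu+m}\qquad(m\in\mathcal M).
\end{equation*}
If $\nu=0$, then by \eqref{J} this ratio is $\tx^{-1}\neq1$ for $m=\frac16$. If $\nu=\frac12$, then $N$ is even. In this case the ratio is $u:=-\tq/\tx^2$ for $m=\frac13$ and $-u^2$ for $m=\frac23$, and these two numbers are not both $1$. All of these ratios are $N$th roots of unity by \eqref{coords}, and the claim follows.
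\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
Take reduced fractions $h/k$ with $k\to\infty$ and $|\lambda-h/k|<k^{-2}$. Implied constants in this proof do not depend on $h/k$. For $\re w>0$, put $t=w/k^2$ and
\begin{equation*}
f_k(w):=k^{-1/2}e^{-\delta(\alpha)t}\,(F-M)\left(\frac hk+\frac{it}{2\pi}\right).
\end{equation*}
We write $f_k=\mathcal A_k+\mathcal B_k$, where
\begin{equation*}
\mathcal A_k(w):=\sqrt{\frac3{2\pi w}}\int_\R e^{-\frac{3v^2}{2w}}\,k^{-1/2}\Phi^+(v/k)\,dv.
\end{equation*}
Both parts are holomorphic in $w$. By \eqref{gauss}, $\mathcal A_k$ is the contribution of $I$ when $w>0$.

\emph{Step 1: the limit of $\mathcal A_k$.} By Lemma \ref{G}, $G_\zeta(e^v)$ has period $2\pi i$ and simple poles, and it tends to $0$ as $\re v\to\pm\infty$. Its partial fraction expansion gives
\begin{equation}\label{pf}
k^{-1/2}\Phi(v/k)=e^{(\frac32-3\alpha)v/k}\sum_{\substack{m\in\mathcal M\\-k/2<m\leq k/2}}\sqrt k\,r_{\nu+m}\cdot\frac1{2k}\coth\left(\frac{v-2\pi im}{2k}\right).
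\end{equation}
There are only finitely many possibilities for $\mathcal M$. After passing to a subsequence, we may assume that $\mathcal M$ is fixed and that $\sqrt k\,r_{\nu+m}$ tends to a limit $\varrho_m$ for each $m\in\mathcal M$. Put $\varrho_m:=0$ for other $m$. By \eqref{rho} and Lemma \ref{residues},
\begin{equation}\label{asym}
\varrho_m\neq\varrho_{-m}\quad\text{for some }m\neq0.
\end{equation}

Let $v$ be real. For a suitable constant $C$, the exponential factor in \eqref{pf} is $1+O(e^{C|v|}/k)$. The term $m=0$, if present, contributes $O(e^{C|v|}/k)$ to the even part of \eqref{pf}. For $0<|m|\leq k/2$, we have
\begin{equation*}
\left|2k\sinh\left(\frac{v-2\pi im}{2k}\right)\right|\geq2k\left|\sin\left(\frac{\pi m}k\right)\right|\geq4|m|.
\end{equation*}
Hence $\frac1{2k}\coth(\frac{v-2\pi im}{2k})$ is $O(1/|m|)$ at $v=0$, and its derivative is $O(1/m^2)$ on $\R$. So the sum over $m\neq0$ in \eqref{pf} has the form $\gamma_k+R_k(v)$, with a constant $\gamma_k=O(\log k)$ and $R_k(v)=O(|v|)$. By dominated convergence, $R_k(v)$ tends to
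\begin{equation*}
R(v):=\sum_{m\in\mathcal M\setminus\{0\}}\varrho_m\left(\frac1{v-2\pi im}+\frac1{2\pi im}\right),
\end{equation*}
and, locally uniformly in $w$,
\begin{equation*}
\mathcal A_k(w)-\gamma_k\longrightarrow\mathcal A(w):=\sqrt{\frac3{2\pi w}}\int_\R e^{-\frac{3v^2}{2w}}R(v)\,dv.
\end{equation*}

\emph{Step 2: the limit of $\mathcal B_k$.} We have $\ttau=-h^*/k+2\pi i/w$. By Remark \ref{reduce}, \eqref{exacteq}, and \eqref{kappa}, the contribution of $F-I$ to $f_k$ is a constant of modulus one times
\begin{equation*}
\sqrt{2\pi/w}\;\tq^{\,\delta(\theta)}\left(g_3(\tx,\tq)+\varepsilon/\tx\right),\qquad\tx=e(u)\tq^{\,\theta},
\end{equation*}
where $(\theta,u)\in\frac1N\Z^2\setminus\Z^2$. This holds for $w>0$, and hence for $\re w>0$ by analytic continuation. Only finitely many series in $\tq$ occur here.

Write $M=q^\gamma f$ as in Remark \ref{modu}. The contribution of $M$ is a constant of modulus one times $e^{-(\gamma+\delta(\alpha))w/k^2}\sqrt{2\pi/w}\,f^*(\ttau)$, where $f^*$ is one of finitely many transforms of $f$ under $\mathrm{SL}_2(\Z)$. Pass to a subsequence along which both series are fixed and along which $h^*/k$ and the two constants converge. Then $\mathcal B_k$ converges locally uniformly to a function of the form
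\begin{equation*}
\mathcal B(w)=w^{-1/2}\sum_{n\geq n_0}b_ne^{-Ln/w},\qquad L>0,\quad n_0\in\Z.
\end{equation*}

\emph{Step 3: conclusion.} Suppose that $y^{1/4}(F-M)(\lambda+iy)\to0$. We may assume that $k^2(\lambda-h/k)$ converges. For fixed $r>0$, the point $w_k=r-2\pi ik^2(\lambda-h/k)$ corresponds to $\tau=\lambda+ir/(2\pi k^2)$, so that $f_k(w_k)\to0$. It follows that $\gamma_k$ has a finite limit $\gamma_\infty$, and that $\gamma_\infty+\mathcal A+\mathcal B$ vanishes on a horizontal half-line. Hence it vanishes identically.

Now let $w\to0^+$. By Watson's lemma,
\begin{equation*}
\mathcal A(w)\sim\sum_{n\geq1}\frac{R^{(2n)}(0)}{n!}\left(\frac w6\right)^n.
\end{equation*}
In particular $\mathcal B$ is bounded. This forces $b_n=0$ for $n\leq0$, so $\mathcal B$ is exponentially small. Therefore $R^{(2n)}(0)=0$ for all $n\geq1$. Since also $R(0)=0$, the meromorphic function $R$ is odd. Its residues at $2\pi im$ and $-2\pi im$ are then equal for every $m\neq0$, which contradicts \eqref{asym}.

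Finally, suppose that $\lambda$ has bounded partial quotients. For every small $y$ there is then a convergent $h/k$ with $k^2\asymp1/y$, and the value of $w$ corresponding to $\lambda+iy$ stays in a compact subset of $\re w>0$. On this set, the estimates of Steps 1 and 2 with $M=0$ give $f_k(w)=O(\log k)$. This is the last assertion of the theorem.
\end{proof}

\subsection{Orders divisible by three}

The first step below is to iterate the functional equation until it closes up. Bringmann and Folsom \cite{bf} obtained non-hypergeometric evaluations of a similar kind for the generating function of strongly unimodal sequences.

\begin{proof}[Proof of Theorem \ref{conj}]
Put $Y:=y^{3k}$, $\phi:=\zeta^k$, and
\begin{equation*}
U_n:=(-1)^ny^{3n-2}\zeta^{-n(3n-1)/2},\qquad V_n:=(-1)^ny^{3n-1}\zeta^{-n(3n+1)/2}.
\end{equation*}
By \eqref{Gfeq} and induction on $r$,
\begin{equation*}
G_\zeta(y)=\sum_{n=1}^r(U_n+V_n)+(-1)^ry^{3r}\zeta^{-3r(r+1)/2}G_\zeta(\zeta^{-r}y).
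\end{equation*}
We have $\zeta^{3k(3k\pm1)/2}=(-1)^{k-1}$. Taking $r=3k$ therefore gives
\begin{equation*}
(1+Y^3)G_\zeta(y)=\sum_{n=1}^{3k}(U_n+V_n).
\end{equation*}
The same identity shows that $\zeta^{-k(3k-1)/2}=(-1)^{k-1}\phi^2$. Hence $U_{n+k}=-\phi^2YU_n$ and $V_{n+k}=-\phi YV_n$, and so
\begin{equation*}
G_\zeta(y)=\sum_{n=1}^k\left(\frac{U_n}{1+\phi^2Y}+\frac{V_n}{1+\phi Y}\right).
\end{equation*}
Since $(1+\phi Y)(1+\phi^2Y)=1-Y+Y^2$, this is \eqref{short}.

For the second assertion, let $\Pi_n:=(y,\zeta/y;\zeta)_n$. Then
\begin{equation*}
\zeta^n\Pi_n+y^{-2}(\zeta/y;\zeta)_n(y;\zeta)_{n+1}\zeta^{n+1}=y^{-1}(\Pi_n-\Pi_{n+1}).
\end{equation*}
If $Y=1$, then $\Pi_{3k}=0$ and $G_\zeta(y)=-P_\zeta(y)$. Summing over $0\leq n<3k$ shows that $G_\zeta(y)$ equals \eqref{unimodal}.
\end{proof}

\subsection{Remaining questions}

If $6\mid N$, the forms of Theorem \ref{main} are single products, but those of Theorem \ref{product} are sums of three products. We do not know whether Theorem \ref{product} holds with single products in this case. We have also not decided whether the logarithm in Theorem \ref{irr} can be removed.

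\end{document}
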